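# BPS baryonic tubes as exact energy minimizers in chiral perturbation theory minimally coupled with electrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that BPS baryonic tubes minimize the energy of the $(3+1)$-dimensional $SU(2)$ non-linear sigma model coupled to Maxwell theory. The bound recently found by Canfora, Garrido and Pais constrains a reduced action within an ansatz, and their tubes acquire an integer baryonic charge by numerical tuning. In a conducting box on whose walls the charged pions vanish, we prove the bound $\mathcal E\ge 2\pi K|n|\ell+|\mathcal P|$ with no ansatz, and we find every configuration that saturates it. These are finite Blaschke products carrying arbitrary chiral waves, with exactly quantized baryonic charge. The known crystals of tubes lie strictly above them at every density, so the ground state has no crossover between the two families.

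We then construct a second BPS family, made of magnetized tubes which can fill the bulk. They have arbitrary positions and positive baryon density. The static ones have energy $2\pi^2\sqrt K\,B$, where $B$ is the baryonic charge itself. They minimize the full three-dimensional energy in two explicit classes of configurations, and they dissolve at a critical density which is computed exactly.

## 1 Introduction

Cold baryonic matter is expected to form inhomogeneous condensates, such as tubes and layers. Perturbative QCD does not apply to this regime, and lattice methods meet the sign problem. Exact results in Chiral Perturbation Theory (CPT) are therefore valuable, especially if they include the electromagnetic field generated by the condensate.

Analytic crystals of baryonic tubes were obtained in [2]. They solve the gauged field equations, but they saturate no bound. Saturable bounds were later found for magnetized layers [3], where the topological charge is a non-linear function of the baryonic charge. They were also found for magnetic vortices at a critical isospin chemical potential [4], which carry no baryonic charge. Very recently, Cauchy–Riemann systems were derived for perforated layers [5] and for baryonic tubes at arbitrary positions [1]. All these bounds hold within an ansatz.

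The results of [1] are our starting point, and they leave three issues open. First, the bounded quantity is a two-dimensional action, so the bound does not say whether the tubes minimize the energy. Second, the baryonic charge is an integer only on a numerically computed surface in parameter space. Third, the crossover with the crystals is obtained numerically within a three-parameter truncation. This leads to the following question:

*Are there BPS baryonic tubes with exactly quantized charge which minimize the energy of the full gauged theory?*

The answer is affirmative, in two ways. The baryonic charge of a tube is the product of a transverse and a longitudinal winding number, and either the charged or the neutral pion can supply the longitudinal one.

With the first choice, we obtain an energy bound valid for all configurations in the box, together with all its saturating solutions (Theorem 1). This settles the comparison with the crystals. With the second choice, we obtain magnetized tubes at finite bulk density (Theorem 2). They saturate a bound whose right-hand side is the baryonic charge (Theorem 3), a possibility regarded as ineffective in [1,3,4].

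Several ingredients are known. The planar completion of squares is due to Belavin and Polyakov [6] and, in the gauged case, to Schroers [7]. Blaschke products are the solutions of related free-boundary problems [8], and travelling waves on solitons go back to [9]. That twisted vortices carry baryonic charge was shown in [10,11]. A lattice of such vortices was constructed perturbatively near its onset in [12]. The planar equations of Section 5 are those of [4,7], and the critical twist used there is equivalent to the area quantization of the one-dimensional layers of [3]. What is new here is the three-dimensional bounds, the classification of their minimizers, and the exact baryonic multi-tube solutions which attain them.

Section 2 fixes the model. Section 3 proves the energy bound and classifies its solutions, and Section 4 compares them with the crystals. Section 5 deals with the magnetized tubes, and Section 6 contains the conclusions. Two technical proofs are given in the appendices.

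## 2 The gauged non-linear sigma model

We use the action and conventions of [1], with signature $(-+++)$:

$$
S=\int d^4x\left[\frac K4\,\mathrm{Tr}(L^\mu L_\mu)-\frac14F_{\mu\nu}F^{\mu\nu}\right],\qquad L_\mu=U^{-1}\big(\partial_\mu U+A_\mu[t_3,U]\big),\qquad t_j=i\sigma_j .
$$

The coordinate $z$ has period $\ell$, and $w=x+iy$. The symbol $\perp$ refers to the $(x,y)$ plane. Fields are of class $C^2$ up to the boundary.

### 2.1 Neutral and charged fields

Write $U=\cos\alpha+\sin\alpha\,n^jt_j$, with $\vec n=(\sin\Theta\cos\Phi,\sin\Theta\sin\Phi,\cos\Theta)$. The neutral and charged fields are

$$
W=\cos\alpha+i\sin\alpha\cos\Theta,\qquad \phi=\sin\alpha\sin\Theta\,e^{i\Phi},\qquad |W|^2+|\phi|^2=1 .
$$

We set $W=\chi e^{i\psi}$ and $\phi=\rho e^{i\Phi}$ with $\chi,\rho\ge0$, absorbing a sign in $\Phi$ if necessary. Then $D\phi=(\partial-2iA)\phi$ and $D\Phi=d\Phi-2A$. We denote by $D_\mu U$ the vector $(\partial_\mu W,D_\mu\phi)\in\mathbb R^4$. The field equations are

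$$
\Box W=-\lambda W,\qquad D_\mu D^\mu\phi=-\lambda\phi,\qquad \partial_\mu F^{\mu\nu}=-2Kj^\nu, \tag{1}
$$

where $\lambda=D_\mu U\cdot D^\mu U$ and $j_\mu=\mathrm{Im}(\bar\phi D_\mu\phi)$.

Let $E_i=F_{it}$ and $\mathbf H=\nabla\times\mathbf A$. The Gauss law reads $\nabla\cdot\mathbf E=-2Kj_t$. The energy and the longitudinal momentum are

$$
\mathcal E=\frac12\int\Big[K\sum_{\mu=0}^3|D_\mu U|^2+\mathbf E^2+\mathbf H^2\Big],\qquad
\mathcal P=\int\big[-K\,D_tU\cdot D_zU+E_xH_y-E_yH_x\big].
$$

With $\omega=\mathrm{Im}(\bar W\,dW)=\chi^2d\psi$, the gauge-invariant baryonic charge of [1] is

$$
B=\frac1{4\pi^2}\int b,\qquad b=d\omega\wedge D\Phi+2F\wedge\omega .
$$

Since $d(D\Phi)=-2F$ and $j=\rho^2D\Phi$, the density has two equivalent forms:

$$
b=d(\omega\wedge D\Phi)\quad\text{where }\phi\ne0,\qquad\qquad b=d\psi\wedge(dj+2F)\quad\text{where }W\neq0 . \tag{2}
$$

### 2.2 Completing the square on a hemisphere

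Let $(X,Y)$ be either $(W,\rho)$ or $(\phi,\chi)$, so that $|X|^2+Y^2=1$ and $Y\ge0$. Let $\mathsf D_i=\partial_i-ia_i$ for a planar connection $a$, and define

$$
s=\frac X{1+Y},\qquad \eta_i=\frac{\mathrm{Im}(\bar X\,\mathsf D_iX)}{1+Y}=(1-Y)(\partial_i\arg X-a_i).
$$

Then

$$
|\mathsf D_\perp X|^2+|\nabla_\perp Y|^2=\frac{4\,|\mathsf D_xs+i\mathsf D_ys|^2}{(1+|s|^2)^2}+2\,\mathrm{curl}\,\eta+2(1-Y)\,\mathrm{curl}\,a . \tag{3}
$$

Indeed, $s$ is a stereographic coordinate, so the left-hand side equals $4|\mathsf D_\perp s|^2/(1+|s|^2)^2$. With $J=\mathrm{Im}(\overline{\mathsf D_xs}\,\mathsf D_ys)$, one has

$$
|\mathsf D_\perp s|^2=|\mathsf D_xs+i\mathsf D_ys|^2+2J,\qquad \mathrm{curl}\,\eta=\frac{4J}{(1+|s|^2)^2}-(1-Y)\,\mathrm{curl}\,a ,
$$

which gives (3). The modulus $Y$ may be only Lipschitz. In that case (3) holds almost everywhere, and $\eta$ is Lipschitz, so Stokes' theorem still applies.

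## 3 A BPS bound on the energy

### 3.1 Boundary conditions and BPS bound

Let the cross-section be a rectangle $R$. On the wall $\partial R\times S^1$ we impose

$$
\phi=0,\qquad A_\parallel=0,\qquad \mathbf E_\parallel=0, \tag{4}
$$

where $\parallel$ denotes components tangent to the wall. The electromagnetic condition is the one used in [1]. The condition on $\phi$ is the one obeyed by the crystals of [2].

On the wall $|W|=1$, so $W$ has a winding number $n$ around $\partial R$, which is independent of $z$. By a *configuration* we mean Cauchy data $(U,D_tU,\mathbf A,\mathbf E)$ which satisfy (4) and the Gauss law. No symmetry is assumed.

Let $\zeta(w)$ be a conformal map from $R$ onto the unit disk, and put $\xi=z-t$.

**Theorem 1.** *Every configuration satisfies*

$$
\mathcal E\ \ge\ 2\pi K|n|\,\ell+|\mathcal P| . \tag{5}
$$

*For $n>0$ and $\mathcal P\ge0$, equality holds if and only if the configuration is gauge equivalent to the data of*

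$$
W=\frac{2g}{1+|g|^2},\qquad \phi=\frac{1-|g|^2}{1+|g|^2}\,e^{i\Phi(\xi)},\qquad A=\frac12\,\Phi'(\xi)\,v\,d\xi, \tag{6}
$$

$$
g=e^{i\beta(\xi)}\prod_{j=1}^n\frac{\zeta-\zeta_j(\xi)}{1-\overline{\zeta_j(\xi)}\,\zeta},\qquad |\zeta_j|<1 . \tag{7}
$$

*Here $g$ is any regular $\ell$-periodic family of such products, $\Phi$ is any regular function with $\Phi(\xi+\ell)=\Phi(\xi)+2\pi p$ for an integer $p$, and $v$ is the unique solution of*

$$
\Delta_\perp v=-4K\rho^2(1-v),\qquad v|_{\partial R}=0 . \tag{8}
$$

*All these fields solve (1), and their baryonic charge is $B=np$.*

The other signs follow from the symmetries $W\to\bar W$ and $z\to-z$. We therefore take $n\ge0$ and $\mathcal P\ge0$.

To prove the bound, apply (3) to $(X,Y,a)=(W,\rho,0)$, and call $g=W/(1+\rho)$. On the wall $\eta=d\psi$, so $\int_R\mathrm{curl}\,\eta=2\pi n$ on every slice. Completing the remaining squares gives the identity

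$$
\mathcal E-\mathcal P=2\pi Kn\ell+\mathcal R,
$$

where

$$
\begin{aligned}
\mathcal R=\frac12\int\Big[&\frac{16K\,|\partial_{\bar w}g|^2}{(1+|g|^2)^2}+K\big(|D_\perp\phi|^2-|\nabla_\perp\rho|^2\big)+K|D_tU+D_zU|^2\\
&+(E_x-H_y)^2+(E_y+H_x)^2+E_z^2+H_z^2\Big].
\end{aligned} \tag{9}
$$

Since $\rho=|\phi|$, we have $|\nabla_\perp\rho|\le|D_\perp\phi|$ almost everywhere. Hence $\mathcal R\geq 0$, which proves (5).

### 3.2 BPS equations and complex structure

Suppose that $n>0$ and $\mathcal R=0$. On each slice, $g$ is holomorphic, has unit modulus on $\partial R$, and has $n$ zeros by the argument principle. Divide $g$ by the Blaschke product with the same zeros. The quotient has no zeros and has unit modulus on the boundary, so it is constant. This proves (7). In particular, $|g|<1$ and $\rho>0$ inside $R$.

The second term in (9) now equals $K\rho^2|D_\perp\Phi|^2$, so $\nabla_\perp\Phi=2A_\perp$. Hence $\Phi$ extends to the wall. By (4), it equals a function $\Phi_0(z)$ there. The gauge transformation with parameter $(\Phi_0-\Phi)/2$ is periodic in $z$ and trivial on the wall. It sets $A_\perp=0$ and $\Phi=\Phi_0(z)$.

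The other squares give

$$
D_tU=-D_zU,\qquad E_z=0,\qquad \mathbf E_\perp=-\nabla_\perp A_z .
$$

The Gauss law then becomes

$$
\Delta_\perp A_z=-2K\rho^2(\Phi_0'-2A_z),\qquad A_z|_{\partial R}=0 .
$$

The operator $-\Delta_\perp+4K\rho^2$ is positive, so $A_z=\Phi_0'v/2$. These are the data of (6).

Conversely, the fields (6) make every term in (9) vanish. They depend on $t$ and $z$ only through $\xi$, and $A_t=-A_z$. Therefore $D_t=-D_z$ when acting on them, and the longitudinal derivatives cancel both in the wave operators and in $\lambda$. The pion equations reduce to

$$
\Delta_\perp(W,\rho)=-\big(|\nabla_\perp W|^2+|\nabla_\perp\rho|^2\big)(W,\rho).
$$

This is the harmonic map equation into $S^2$, and it holds because $g$ is holomorphic.

The link with [1] is the relation

$$
\tan\frac\alpha2\;e^{i\Theta}=i\,\frac{1-g}{1+g}.
$$

Thus, on each slice, (7) solves the first-order system of that paper. The boundary condition (4) replaces the Riemann–Hilbert condition used there.

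### 3.3 Electromagnetic field, baryonic charge and momentum

For (6), the field strength is $F=\partial_iA_z\,dx^i\wedge d\xi$, with $i=x,y$. The transverse Maxwell equations hold because $(\partial_t+\partial_z)A_z=0$ and $j_\perp=0$. The $t$ and $z$ equations both follow from (8). (The corresponding equation in [1] is printed with the opposite sign of the potential. The sign in (8) is the one implied by (1).)

Equation (8) is the Euler–Lagrange equation of the strictly convex and coercive problem

$$
\Lambda[\rho]=\min_{v\in H^1_0(R)}\int_R\Big[K\rho^2(1-v)^2+\tfrac14|\nabla_\perp v|^2\Big],\qquad 0<\Lambda[\rho]\le K\int_R\rho^2 . \tag{10}
$$

So $v$ exists and is unique. The upper bound in (10) comes from the trial function $v=0$. Reflection across the sides of $R$ shows that $g$ and $v$ are regular up to the corners.

The first formula in (2), together with (4), gives

$$
B=\frac1{4\pi^2}\int_{\partial R\times S^1}d\psi\wedge d\Phi=np .
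$$

This completes the proof of Theorem 1. The charge is an integer for all positions and all waves, with no tuning.

The momentum of (6) is

$$
\mathcal P=\int_0^\ell d\xi\left[\int_R\frac{4K|\partial_\xi g|^2}{(1+|g|^2)^2}+\Phi'^2\,\Lambda[\rho]\right]. \tag{11}
$$

Take $g$ independent of $\xi$, and let its zeros approach the wall. Then $\rho\to0$ at every interior point, so $\Lambda\to0$ by (10) and dominated convergence. Moreover, $\int\Phi'^2d\xi$ can take any value not smaller than $(2\pi p)^2/\ell$. Every $\mathcal P>0$ is therefore attained, and we obtain the exact ground-state energy:

*For any integers $n\neq0$ and $p$, and any $\mathcal P\ne0$, the minimum energy at winding $n$, baryonic charge $np$ and momentum $\mathcal P$ is $2\pi K|n|\ell+|\mathcal P|$. The minimizers are the tubes of Theorem 1 with those charges.*

The bound also controls the time evolution. Supplement (4) with the Neumann condition $\partial_\nu W=0$, which (6) satisfies by the Cauchy–Riemann equations. No energy or longitudinal momentum then crosses the wall, so $\mathcal R$ is conserved. Any solution which initially violates the first-order equations by a small amount, as measured by (9), continues to do so as long as it remains regular.

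## 4 Comparison with the crystals of tubes

Take the box of [1], with $R=[0,2\pi L]\times[0,\pi L]$ and $\ell=2\pi L$, and let $n,p\ge1$. The crystals of [2] have

$$
\alpha=\alpha(x),\qquad \alpha(0)=0,\qquad \alpha(2\pi L)=n\pi,\qquad \Theta=\frac{qy}{L},\qquad \Phi=\frac{p\,\xi}{L},
$$

where $q$ is a positive odd integer. Their gauge field is proportional to $d\xi$, and we take it to vanish on the wall. They satisfy (4), with winding $n$ and $B=np$. Their energy is $\mathcal E_{\rm cr}=\ell\,T_{\rm cr}+\mathcal P_{\rm cr}$, where $\mathcal P_{\rm cr}>0$ and

$$
T_{\rm cr}=\frac{\pi LK}2\int_0^{2\pi L}\Big(\alpha'^2+\frac{q^2}{L^2}\sin^2\alpha\Big)dx .
$$

The integrand is at least $2q|\alpha'\sin\alpha|/L$. Equality would require $|\alpha'|=q|\sin\alpha|/L$, which forces $\alpha\equiv0$. Applying also the Cauchy–Schwarz inequality to $\int\alpha'^2$, we find

$$
T_{\rm cr}>2\pi Kqn,\qquad T_{\rm cr}>\frac{\pi^2}4Kn^2 . \tag{12}
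$$

Call a BPS solution *straight* if $g$ does not depend on $\xi$ and $\Phi=p\xi/L$. By (11), its energy per unit length is $2\pi Kn+p^2\Lambda/L^2$. Three conclusions follow.

1. At equal $n$, $B$ and $\mathcal P$, the BPS tubes lie below the crystal by $\ell(T_{\rm cr}-2\pi Kn)>0$. This holds for every $n$, $p$ and $q$.
2. If the momentum is not fixed, straight tubes with the same $n$ and $p$ still lie below the crystal once their zeros are close enough to the wall, since then $\Lambda\to0$.
3. By (10), $p^2\Lambda/L^2\le2\pi^2Kp^2$. Hence straight tubes at *any* positions lie below the crystal if $n^2-8n/\pi\ge8p^2$. For $p=1$, this means $n\ge5$.

A crossing such as the one found in [1] can occur within a restricted family of tubes. It is not a change of ground state, because the crystal is never a ground state.

The holomorphic tubes have one limitation. Since $|g|\le1$, Cauchy's estimate gives $|\partial_wg|\le1/d$ at distance $d$ from the wall. The transverse energy density $4K|\partial_wg|^2/(1+|g|^2)^2$ is thus at most $4K/d^2$, whatever the value of $n$. For large $n$, the tubes accumulate on the wall. The next section shows how magnetic flux removes this limitation.

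## 5 Magnetized BPS tubes at finite baryon density

We now exchange the roles of the two pion phases. The cross-section $\Sigma$, of area $|\Sigma|$, is one of the following.

- A flat torus, with fields periodic up to gauge transformations. The flux is $\int_\Sigma H_z=\pi N$, and there is no net flux in the other two directions.
- A rectangle, with $W=0$ on the wall and no condition on $A$. Here $N$ is the winding number of $\phi$ around the wall.

We take $N\ge1$ and $p\ge1$, and define

$$
k_c=2\sqrt K,\qquad \mu_c=2\pi^2\sqrt K .
$$

### 5.1 Ansatz and BPS equations

Assume that $k=2\pi p/\ell\ge k_c$, and consider

$$
W=\chi(x,y)\,e^{i(kz-\Omega t)},\qquad \phi=\phi(x,y),\qquad A=A_i(x,y)\,dx^i,\qquad \Omega^2=k^2-k_c^2 . \tag{13}
$$

The $t$ and $z$ Maxwell equations hold identically. The remaining equations in (1) become

$$
\Delta_\perp\chi-k_c^2\chi=-\lambda\chi,\qquad D_\perp^2\phi=-\lambda\phi,\qquad \partial_iF_{ij}=-2Kj_j .
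$$

These are the Euler–Lagrange equations, under the constraint $\chi^2+|\phi|^2=1$, of

$$
\mathcal T=\frac12\int_\Sigma\Big[K\big(|D_\perp\phi|^2+|\nabla_\perp\chi|^2+k_c^2\chi^2\big)+H_z^2\Big].
$$

The twist generates the potential which in [4] comes from the isospin chemical potential.

Apply (3) to $(X,Y,a)=(\phi,\chi,2A)$, so that $s=\phi/(1+\chi)$, and use

$$
\tfrac12H_z^2+2K^2\chi^2=\tfrac12(H_z-2K\chi)^2+2K\chi H_z .
$$

The terms proportional to $\chi H_z$ cancel. What remains besides the squares is $K\int_\Sigma(\mathrm{curl}\,\eta+2H_z)$. This equals $2\pi KN$ on the torus. It has the same value on the rectangle, where $\eta+2A=d\Phi$ along the wall. Therefore

$$
\mathcal T=2\pi KN+\int_\Sigma\left[\frac{2K|D_xs+iD_ys|^2}{(1+|s|^2)^2}+\frac12(H_z-2K\chi)^2\right], \tag{14}
$$

and the BPS equations are

$$
D_xs+iD_ys=0,\qquad H_z=2K\chi . \tag{15}
$$

**Theorem 2.** *Choose $N$ arbitrary interior points of $\Sigma$, with repetitions allowed. On the torus, assume $\pi N<2K|\Sigma|$. On the rectangle, $N$ is unrestricted. Then (15) has a solution, unique up to gauge, for which $\phi$ vanishes exactly at these points.*

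*The field (13) built from it solves (1). It has positive baryon density in the interior, and*

$$
B=Np,\qquad \mathcal E=\ell\Big(2\pi KN+K\Omega^2\int_\Sigma\chi^2\Big). \tag{16}
$$

*For $\ell=\pi p/\sqrt K$ the solution is static, and $\mathcal E=\mu_cB$.*

Existence and uniqueness are proved in Appendix A, where we also show that $\chi>0$ in the interior. By (14), the solution minimizes $\mathcal T$. It therefore satisfies the second-order equations.

The energy density of (13) exceeds the density of $\mathcal T$ by $K\Omega^2\chi^2$, which gives $\mathcal E$. The second formula in (2) gives $B=Np$, because $\int_\Sigma(dj+2F)=2\pi N$ in both geometries. Finally, inserting (15) in (2), we get

$$
b=k\,\chi\big(|D_\perp\phi|^2+|\nabla_\perp\chi|^2+4K\chi^2\big)\,d^3x>0 .
$$

Each tube thus contributes $p$ units of charge. By contrast, the cores in [1] have a dipolar baryon density.

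### 5.2 The bound beyond the ansatz

Fix $\ell=\pi p/\sqrt K$, so that $k=k_c$. On the torus, no bound of the form $\mathcal E\ge\mu_cB$ can hold for all configurations. To see this, take $U=1$ with a uniform magnetic field and $\pi N<2K|\Sigma|$. Its energy $\ell\pi^2N^2/(2|\Sigma|)$ is below $\mu_cNp$. A Skyrmion of charge $Np$ and radius $r$ can then be added at a cost of order $r$.

Some restriction is therefore necessary. We consider two classes of fields which depend arbitrarily on all three coordinates.

**(I)** The cross-section is a torus, $|\phi|\le1/(2p+1)$ everywhere, and $\psi$ winds $p$ times along $z$. By (2), every such field has $B=Np$.

**(II)** The cross-section is either of the two above, $p=1$, and $\int_0^\ell W\,dz=0$ at each point of $\Sigma$. This includes all fields with $W(z+\ell/2)=-W(z)$, a half-period symmetry like that of the half-Skyrmion crystal [13].

**Theorem 3.** *In both classes,*

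$$
\mathcal E\ \ge\ \mu_c\,Np . \tag{17}
$$

*In particular, $\mathcal E\ge\mu_cB$ throughout class (I). Under the assumption on $N$ in Theorem 2, equality holds only for the static tubes. This is up to gauge, a constant phase of $W$ and, in class (II), the map $W\to\bar W$.*

*All static tubes with $p=1$ belong to (II). If the shortest period of the torus is at least $1/\sqrt K$ and*

$$
0<2K|\Sigma|-\pi N\le\frac1{4(2p+1)^2}, \tag{18}
$$

*then the static tubes lie in the interior of (I), for every choice of positions.*

For the proof, drop the terms $|D_tU|^2$, $\mathbf E^2$ and $H_x^2+H_y^2$ from the energy, and use $|\nabla_\perp W|\ge|\nabla_\perp\chi|$. This gives

$$
\mathcal E\ge\int_0^\ell\mathcal T(z)\,dz+\frac K2\int_\Sigma\int_0^\ell\big(|D_zU|^2-k_c^2\chi^2\big)\,dz . \tag{19}
$$

Identity (14) holds on every slice, so the first term is at least $2\pi KN\ell=\mu_cNp$.

In class (II), $k_c=2\pi/\ell$. Wirtinger's inequality gives $\int|\partial_zW|^2dz\ge k_c^2\int\chi^2dz$, so the second term in (19) is non-negative. The same conclusion for class (I) is proved in Appendix B. In both classes, the second term vanishes only if $D_z\phi=0$.

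Suppose now that equality holds in (17). Then $D_tU$, $\mathbf E$, $H_x$, $H_y$ and $D_z\phi$ all vanish, and each slice solves (15). In particular, $\chi$ is positive in the interior and independent of $z$. Equality in the transverse gradient gives $\psi=\psi(z)$.

In class (I), the condition $\int\psi'^2dz=k_c^2\ell$ and the winding number force $\psi'=k_c$. In class (II), $e^{i\psi}$ is a combination of $e^{\pm ik_cz}$ with constant modulus, so $\psi'=\pm k_c$.

Because $H_x=H_y=0$, the holonomy along $z$ is constant on $\Sigma$. It is trivial, since $\phi\not\equiv0$ is parallel along $z$. In the gauge $A_z=0$, we recover (13) with $\Omega=0$. The statement about (18) is proved at the end of Appendix A.

When (18) holds, the tubes are therefore local minima of the energy under arbitrary three-dimensional perturbations. Repeating the cell periodically does not change $\max|\phi|$. The same statement thus holds for lattices of tubes of arbitrarily large transverse size.

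### 5.3 An exact transition

On the torus with $\pi N\ge2K|\Sigma|$, identity (14), the Cauchy–Schwarz inequality and $\chi\le1$ give

$$
\mathcal T\ge2\pi KN+\frac{(\pi N-2K|\Sigma|)^2}{2|\Sigma|}.
$$

Equality requires $\phi=0$ and uniform $H_z$. This is the homogeneous neutral state $W=e^{ik_cz}$, the chiral limit of the chiral soliton lattice [14].

Let $n_B=N/(\ell|\Sigma|)$ be the baryon density of the minimizers in class (II). Combining the last inequality with (19) and Theorem 3, we obtain the minimum energy density in that class:

$$
\varepsilon=
\begin{cases}
\mu_c\,n_B, & n_B<n_*\quad\text{(BPS tubes)},\\[4pt]
\mu_c\,\dfrac{n_B^2+n_*^2}{2n_*}, & n_B\ge n_*\quad\text{(homogeneous state)},
\end{cases}
\qquad n_*=\frac{2K^{3/2}}{\pi^2}. \tag{20}
$$

The function $\varepsilon$ and its first derivative are continuous at $n_*$, while the second derivative jumps. At this point $2H_z=k_c^2$, which is the threshold for charged pion condensation found in [12,14]. At the critical twist, Theorem 2 thus gives the condensed phase exactly at all densities below the threshold.

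To recover the standard normalization, multiply the action by $4/e^2$ and set $K=e^2f_\pi^2/4$. Then $k_c=ef_\pi$, the energy per baryon is $4\pi^2f_\pi/e$, and $n_*=(ef_\pi)^3/4\pi^2$.

## 6 Conclusions and perspectives

With the boundary conditions of the known crystals, the first-order system of [1] saturates a bound on the energy of the full gauged theory. Its Blaschke solutions are all the ground states with charge $np$ and non-zero momentum, and they lie below the crystals at every density. A second BPS system describes magnetized tubes at finite bulk density. Their static energy is proportional to the baryonic charge, and their transition to the homogeneous state is exactly solvable.

These results concern the leading-order action in the chiral limit. Since $ef_\pi\approx28$ MeV is below the physical pion mass, the mass term would not be a small correction for the magnetized tubes. We make no stability claim for those tubes outside classes (I) and (II). Related twisted strings have sausage-like instabilities [15], and similar modes may affect long or dilute tubes. The role of these modes, and of the subleading terms of CPT, remains open.

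## Appendix A On the construction of the magnetized tubes

By the $\bar\partial$-Poincaré lemma [16], the first equation in (15) implies that $s$ is locally a holomorphic function times a nowhere vanishing factor. If $s\not\equiv0$, it therefore has $N$ zeros $w_j$, counted with multiplicity. With $h=\ln|s|^2$, one has $\chi=-\tanh(h/2)$, and (15) is equivalent to

$$
2A_x=\partial_x\Phi+\tfrac12\partial_yh,\qquad 2A_y=\partial_y\Phi-\tfrac12\partial_xh,
$$

$$
\Delta h=8K\tanh\frac h2+4\pi\sum_jm_j\delta_{w_j}, \tag{21}
$$

with all $m_j=1$. On the rectangle, we also require $h=0$ on the boundary.

Conversely, a solution of (21) with $h\le0$ determines the fields up to gauge. Near a zero, one takes $\Phi=\sum_j\arg(w-w_j)$, and the singularities in $A$ cancel.

**Existence.** On a torus, existence for (21) is a theorem of Sibner, Sibner and Yang [17]. We include a short proof, allowing integer weights $m_j$ of either sign. Put $m=\sum_jm_j$, and assume $\pi|m|<2K|\Sigma|$. Let $h_0$ solve

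$$
\Delta h_0=4\pi\sum_jm_j\delta_{w_j}-\frac{4\pi m}{|\Sigma|}.
$$

Then $u=h-h_0$ must be a critical point of

$$
I[u]=\int_\Sigma\Big[\frac12|\nabla u|^2+16K\ln\cosh\frac{h_0+u}2+\frac{4\pi m}{|\Sigma|}\,u\Big].
$$

Since $h_0\in L^1$ and $\ln\cosh(t/2)\ge|t|/2-\ln2$, we have

$$
I[u]\ge\frac12\|\nabla u\|_2^2+\Big(8K-\frac{4\pi|m|}{|\Sigma|}\Big)\|u\|_1-C .
$$

Thus $I$ is coercive on $H^1$. It is also strictly convex, so it has exactly one critical point. Near each $w_j$, either $e^{h_0}$ or $e^{-h_0}$ is smooth. Elliptic regularity then shows that $u$ is smooth.

For the rectangle, reflect across the sides to obtain a torus made of four copies. Reverse the sign of the weights at each reflection, so that $m=0$ for every $N$. By uniqueness, the solution is odd under the reflections, and so it vanishes on the sides. Uniqueness on the rectangle follows from the maximum principle.

**Sign of $h$.** In both geometries, $h\to-\infty$ at the points $w_j$. By (21), $h$ cannot have a positive maximum. The strong maximum principle then gives $h<0$, that is, $\chi>0$, in the interior.

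**Size of the charged field.** On the torus, put $\delta=2K|\Sigma|-\pi N$. Integrating $H_z=2K\chi$ gives $\int_\Sigma(1-\chi)=\delta/2K$. Moreover,

$$
e^h=\frac{1-\chi}{1+\chi}\le1-\chi .
$$

By (21), $h+\frac12k_c^2|w-w_0|^2$ is subharmonic for every $w_0$. The disk of radius $1/k_c$ about $w_0$ embeds in the torus, by the assumption on the shortest period. The mean value inequality on this disk, followed by Jensen's inequality, gives

$$
e^{h(w_0)}\le e^{1/4}\,\frac{k_c^2}\pi\int_\Sigma e^h\le\frac{2e^{1/4}}\pi\,\delta .
$$

Hence $|\phi|^2\le4e^h<4\delta$. Condition (18) therefore implies $\max|\phi|<1/(2p+1)$.

## Appendix B The longitudinal inequality in class (I)

Fix $(x,y)$. Integrals run over one period in $z$, and primes denote $\partial_z$. Put $\rho_0=1/(2p+1)$ and $G=|D_z\phi|^2+\chi'^2$, so that

$$
|D_zU|^2=G+\chi^2\psi'^2 .
$$

Differentiating the constraint gives $\chi\chi'=-\mathrm{Re}(\bar\phi D_z\phi)$, and hence $\chi^2\chi'^2\le\rho^2|D_z\phi|^2$. Adding $\rho^2\chi'^2$ to both sides yields

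$$
\chi'^2\le\rho_0^2\,G . \tag{22}
$$

Define

$$
c=\frac{\int\chi}{\int\chi^{-1}}\le1,\qquad f=\chi-\frac c\chi .
$$

Then $f$ has zero mean. Integrating $(\chi\psi'-k_cc/\chi)^2\ge0$ and using $\int\psi'=k_c\ell$, we find

$$
\int\chi^2\psi'^2\ge k_c^2\int\Big(2c-\frac{c^2}{\chi^2}\Big)=k_c^2\int\chi^2-k_c^2\int f^2 .
$$

Now $k_c=2\pi p/\ell$ and $f'=(1+c/\chi^2)\chi'$. Wirtinger's inequality and (22) give

$$
k_c^2\int f^2\le p^2\int f'^2\le\gamma^2\int G,
$$

where

$$
\gamma=p\rho_0\Big(1+\frac1{1-\rho_0^2}\Big)=\frac{2p+\frac1{4(p+1)}}{2p+1}<1 .
$$

Therefore

$$
\int\big(|D_zU|^2-k_c^2\chi^2\big)\ge(1-\gamma^2)\int G\ge0 .
$$

The left-hand side can vanish only if $D_z\phi=0$.
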